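\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lat}{\mathbb L}
\newcommand{\Lpr}{\mathbb L_{\mathrm{pr}}}
\newcommand{\SCon}{\mathcal S}
\newcommand{\Del}{\mathcal D}
\newcommand{\Tri}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}

\title[A sharp entropy inequality for translation surfaces]{A sharp entropy inequality for translation surfaces with zeros of large order}
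\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of prime closed geodesics on a translation surface grows at an exponential rate, called the entropy. Colognese and Pollicott conjectured that, among unit area translation surfaces with $n$ zeros of the same order $k$, the entropy is smallest at the surfaces tiled by equilateral triangles. We prove this for every $k\ge 4000$ and every $n$, and show that there are no other minimisers. The result follows from a sharp entropy--area inequality for polyhedral surfaces, which needs no assumption on the holonomy or on the individual cone angles. We also prove local minimality for every $k\ge 12$. The key step turns a bound on the entropy into the positivity of a finite matrix that counts paths which fail to be geodesic at every singularity they pass through.
\end{abstract}

\maketitle

\section{Introduction}

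A non-zero holomorphic one-form $\omega$ on a compact Riemann surface $X$ of genus $g\ge2$ defines a flat metric, in which a zero of order $k$ is a cone point of angle $2\pi(k+1)$. The pair $(X,\omega)$ is called a translation surface. Geodesics branch at the cone points, and so they are exponentially numerous. Colognese--Pollicott \cite[Theorem C]{ColP} showed that the number of oriented prime closed geodesics of length less than $T$ that meet a cone point is asymptotic to
\[
\frac{e^{hT}}{hT}\quad\text{as }T\to\infty,
\]
where $h=h(X)>0$ is the volume entropy studied by Dankwart \cite{Dan}. Finer statistics have since been obtained, including the central limit theorems of Cantrell--Pollicott \cite{CP25} and the local limit theorem of Cantrell \cite{Can26}. These results extend the counting theory of negatively curved surfaces to the flat setting. In this work we study the constant $h$ on which they all depend, and ask which translation surfaces have the fewest closed geodesics.

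In negative curvature the answer is a theorem of Katok \cite{Katok}: one has $h^2\Area\ge 2\pi(2g-2)$, with equality exactly in constant curvature. For metric graphs the corresponding problem was solved by Kapovich--Nagnibeda \cite{KN} and Lim \cite{Lim}. To describe what is known for translation surfaces, let $\mathcal H^1[k,n]$ be the stratum of unit area translation surfaces with $n$ zeros, each of order $k$. Call a translation surface \emph{equilateral} if it has a triangulation by congruent equilateral triangles whose vertices are precisely the zeros. Boissy--Geninska \cite{BG} showed that such surfaces maximise the length of the shortest saddle connection, and that every component of every stratum contains one. Using Montgomery's theorem on theta functions \cite{Mon}, Colognese--Pollicott proved the following.

\begin{theorem}[{\cite[Theorem 1.2]{ColPmin}}]\label{thm:orbit}
Let $X_0\in\mathcal H^1[k,n]$ be a square-tiled surface in which every vertex is a zero. Then the restriction of $h$ to the orbit $\mathrm{SL}(2,\R)X_0$ is minimised at equilateral surfaces.
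\end{theorem}

Up to rotation such an orbit has two parameters, whatever the dimension of the stratum. They proposed that the same surfaces are optimal among all competitors.

\begin{conjecture}[{\cite[Conjecture 1.4]{ColPmin}}]\label{conj}
The function $h:\mathcal H^1[k,n]\to(0,\infty)$ attains its global minimum at the equilateral surfaces.
\end{conjecture}

As far as we know, this has not been established for any stratum, even locally.

\subsection*{Main results}
Let $\Lat=\Z+e^{i\pi/3}\Z$ be the triangular lattice. For real $k>0$ define $h_k>0$ by
\[
E(h_k)=\frac1k,\qquad\text{where}\quad E(r)=\sum_{v\in\Lat\setminus\{0\}}e^{-r|v|}.
\]
Then $h_k=\log(6k)+o(1)$ as $k\to\infty$. Our first result proves Conjecture \ref{conj} for all but finitely many orders $k$, with no restriction on $n$.

\begin{theorem}\label{thm:main}
Let $k\ge4000$ and $n\ge1$. Every $X\in\mathcal H^1[k,n]$ satisfies
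\[
h(X)\ge h_k\sqrt{\tfrac{\sqrt3}{2}\,n(k+1)},
\]
with equality if and only if $X$ is equilateral.
\end{theorem}

Neither the translation structure nor the equality of the cone angles is needed. By a \emph{flat surface} we mean a closed, connected, orientable surface of genus $g\ge2$, with a set $\mathcal X$ of $n\ge1$ marked points and a metric that is flat away from $\mathcal X$ and conical at each point of $\mathcal X$. The cone angles are arbitrary positive numbers. We write
\[
k=\frac{2g-2}{n},
\]
so that the average cone angle is $2\pi(k+1)$. A flat surface is \emph{regular equilateral} if it has a triangulation with vertex set $\mathcal X$ by congruent equilateral triangles, in which every vertex has degree $6(k+1)$.

\begin{theorem}\label{thm:flat}
Every flat surface $X$ with $k\ge4000$ satisfies
\begin{equation}\label{eq:main}
h(X)^2\Area(X)\ge\frac{\sqrt3}{2}\,(2g-2+n)\,h_k^2,
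\end{equation}
with equality if and only if $X$ is regular equilateral. Moreover, if $X$ is scaled so that $h(X)=h_k$, then the edge lengths $\ell_e$ of any Delaunay triangulation of $X$ satisfy
\begin{equation}\label{eq:stability}
\Area(X)-\frac{\sqrt3}{2}(2g-2+n)\ \ge\ \frac{1}{80\,h_k}\sum_e\min\left\{1,\ h_k^2(\ell_e-1)^2\right\}.
\end{equation}
\end{theorem}

This is a polyhedral counterpart of Katok's theorem, with regular equilateral surfaces in place of hyperbolic ones. The bound exceeds Katok's by a factor of about $\frac{\sqrt3}{4\pi}\log^2(6k)$. It applies to strata with zeros of unequal orders and to quadratic differentials, and \eqref{eq:stability} says that a surface of nearly minimal entropy has most of its triangles nearly equilateral. Theorem \ref{thm:main} is a special case. Taking $n=1$ and using \cite{BG} gives the following.

\begin{corollary}
For every $g\ge2001$, the minimum of the entropy on each component of the stratum of unit area translation surfaces of genus $g$ with a single zero is
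\[
h_{2g-2}\sqrt{\tfrac{\sqrt3}{2}(2g-1)}.
\]
This is asymptotic to $3^{1/4}\sqrt g\,\log g$ as $g\to\infty$.
\end{corollary}

We do not prove Conjecture \ref{conj} for $k<4000$, but we have two results in that range. The first is local.

\begin{theorem}\label{thm:local}
For each $k\ge12$ there is $\delta>0$ with the following property. Suppose that a flat surface $X$ has a triangulation by Euclidean triangles with vertex set $\mathcal X$, in which every vertex has degree $6(k+1)$ and the ratio of any two edge lengths is at most $1+\delta$. Then \eqref{eq:main} holds, with equality only if all the edge lengths agree. In particular, for integers $k\ge12$, equilateral surfaces are strict local minima of $h$ on $\mathcal H^1[k,n]$, up to rotation.
\end{theorem}

The second, Proposition \ref{prop:covers}, gives the conjectured bound for every $k\ge1$ on the loci of covers of tori in which every point above a branch point is a zero. It relies on two recent preprints \cite{OAI,FP} on the universal optimality of the triangular lattice. Nothing else in this paper depends on them.

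\subsection*{Outline of the proof}
Theorem \ref{thm:orbit} rests on a formula for the entropy as a lattice sum, and a general surface has no such formula. We take a Delaunay triangulation of $X$ and make each of its triangles equilateral. The saddle connections of the resulting surface $Y$ are described by $\Lat$, and we weight them according to their lengths in $X$.

As in \cite{ColP,CP25,Can26}, geodesics are coded by strings of saddle connections. The operators in those works are built from the allowed transitions. We use the \emph{forbidden} transitions instead. They define an operator of norm at most $1/k$, whose row sums do not depend on the degrees of the vertices. A cancellation identity of Carlitz--Scoville--Vaughan type \cite{CSV} then shows that a certain finite symmetric matrix is positive semidefinite (Proposition \ref{prop:positive}). This matrix plays the part of the one in the Ihara--Bass formula for graphs \cite{Bass}. Expanding it about the equilateral weights gives an inequality that is exact to first order and has a small quadratic error (Proposition \ref{prop:key}).

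We then average the long saddle connections over the triangles they cross, and bound the area from below in terms of the edge lengths. This reduces the theorem to an inequality in one variable. The principle that nearest neighbours should pay for the errors from long-range terms is familiar from Theil's work on crystallisation \cite{Theil}.

Section \ref{sec:prelim} contains the geometric lemmas, Section \ref{sec:operator} studies the forbidden transitions, and Section \ref{sec:proof} proves Theorems \ref{thm:flat} and \ref{thm:local}. The appendix treats covers of tori.

\subsection*{AI disclosure}
The arguments and text of this paper were produced by an AI system. The numerical estimates in its proofs can be checked with a pocket calculator.

\section{Preliminaries: triangulations and coding}\label{sec:prelim}

\subsection{Flat surfaces}
Let $X$ be a flat surface. Consider the homotopy classes $c$ of paths in the closed surface $X$, relative to endpoints lying in $\mathcal X$, and let $\ell_X(c)$ be the least length of a path in $c$. The volume entropy is
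\begin{equation}\label{eq:entropy}
h(X)=\inf\Big\{r>0:\sum_c e^{-r\ell_X(c)}<\infty\Big\}\in(0,\infty).
\end{equation}
The product $h(X)^2\Area(X)$ is invariant under scaling. If all cone angles are at least $2\pi$, then the universal cover is CAT(0) and each class contains exactly one local geodesic \cite[Chapters II.4 and II.5]{BH}. For translation surfaces, \eqref{eq:entropy} is therefore the entropy of the introduction; see \cite[Lemma 2.2]{ColPmin}.

Triangulations may have loops and multiple edges, and two sides of one triangle may be glued together. The degree $d_x$ of a vertex $x$ is the number of corners at $x$. We put
\[
N=2g-2+n=n(k+1)\qquad\text{and}\qquad A_0=\frac{\sqrt3}{2}N.
\]
A triangulation with vertex set $\mathcal X$ has $3N$ edges and $2N$ triangles. Every flat surface has a \emph{Delaunay triangulation}. This is a triangulation by Euclidean triangles, with vertex set $\mathcal X$, in which the two angles opposite any edge sum to at most $\pi$ \cite{MS,BS}. We fix one, call it $\Del$, and write $\ell_e$ for the length of an edge $e\in\Del$.

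For $0\le\ell\le\infty$ define
\[
\phi(\ell)=\int_1^\ell\sqrt{\max\{4-3t^2,0\}}\,dt .
\]
This function is non-decreasing, with $\phi(0)\ge-2$ and
\[
\phi(\infty)=\frac{\pi}{3\sqrt3}-\frac12=0.10459\ldots
\]
Since $(1-4t)^2-\left(4-3(1+t)^2\right)=t(19t-2)$, we have $\phi'(1+t)\le1-4t$ on $[-1,0]$ and $\phi'(1+t)\ge1-4t$ on $[0,\frac1{10}]$. Hence
\begin{equation}\label{eq:philower}
\phi(1+x)\ge x-2x^2\qquad\text{for }-1\le x\le\tfrac1{10}.
\end{equation}

\begin{lemma}\label{lem:area}
We have $\sum_{e\in\Del}\phi(\ell_e)\le\sqrt3\,(\Area(X)-A_0)$.
\end{lemma}

\begin{proof}
Let $\alpha_e,\beta_e$ be the angles opposite $e$ and put $\psi_e=(\alpha_e+\beta_e)/2\in(0,\pi/2]$. A triangle with sides $\ell_i$ and opposite angles $\alpha_i$ has area $\frac14\sum_i\ell_i^2\cot\alpha_i$, and
\[
\cot\alpha_e+\cot\beta_e=\frac{\sin2\psi_e}{\sin\alpha_e\sin\beta_e}\ge\frac{\sin 2\psi_e}{\sin^2\psi_e}=2\cot\psi_e .
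\]
Thus $\Area(X)\ge\frac12\sum_e\ell_e^2\cot\psi_e$. Also $\sum_e\psi_e=\pi N$, so the mean of $\psi_e$ over the $3N$ edges is $\pi/3$. It follows that
\[
\sqrt3\,(\Area(X)-A_0)\ge\sum_{e\in\Del}\left(\frac{\sqrt3}{2}\ell_e^2\cot\psi_e-\frac12+\frac2{\sqrt3}\Big(\psi_e-\frac\pi3\Big)\right).
\]
For fixed $\ell$, the summand is minimised over $\psi\in(0,\pi/2]$ when $\sin\psi=\min\{\sqrt3\ell/2,1\}$. The minimum value vanishes at $\ell=1$, and its derivative in $\ell$ is
\[
\sqrt3\,\ell\cot\psi=\sqrt{\max\{4-3\ell^2,0\}}.
\]
It is therefore equal to $\phi(\ell)$.
\end{proof}

\begin{remark}
The difference $\phi(\infty)-\phi(\ell)$ is $\sqrt3$ times the area of the overlap of two discs of radius $1/\sqrt3$ with centres $\ell$ apart. Lemma \ref{lem:area} is thus a version of the classical overlap estimate for discs, at the radius of Kershner's thinnest covering \cite{Ker}.
\end{remark}

We will need all degrees to be at least $6$. For surfaces in $\mathcal H^1[k,n]$ with $k\ge2$ this is automatic, since each corner has angle less than $\pi$. A reader interested only in Theorem \ref{thm:main} may skip the next lemma and take $j=0$ and $\Tri=\Del$ throughout.

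\begin{definition}
A \emph{labelled triangulation} of $X$ is a topological triangulation $\Tri$, with vertex set contained in $\mathcal X$, together with labels $\ell_e\in(0,\infty]$ on its edges such that:
\begin{enumerate}[label=(\roman*)]
\item an edge with a finite label is an edge of $\Del$, and the label is its length;
\item a triangle with three finite labels is a triangle of $\Del$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:remove}
For some $0\le j<n$ there is a labelled triangulation $\Tri$ with $n-j$ vertices, each of degree at least $6$, in which all but at most $8j$ edges of $\Del$ appear with finite labels. It satisfies
\begin{equation}\label{eq:areaT}
\sum_{e\in\Tri}\phi(\ell_e)\le\sqrt3\,(\Area(X)-A_0)+17j .
\end{equation}
\end{lemma}

\begin{proof}
We use the following standard fact (see \cite{Hat}). A system of arcs with disjoint interiors, joining points of a non-empty finite set $V$, extends to a triangulation with vertex set $V$ provided that no complementary region is a monogon or bigon without interior points of $V$.

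Start with $\Del$. Suppose that the current labelled triangulation has a vertex $x$ of degree at most $5$. It is not the only vertex, since a sole vertex has degree $12g-6$. Delete $x$ and the edges incident to it. The triangles at $x$ merge into one region $U$, and the other triangles are unchanged. If $U$ is a monogon or bigon as above, delete one of its sides. As $X$ is not a sphere, this merges $U$ with a triangle and increases its number of sides by one. After at most two such deletions we can complete the remaining arcs to a triangulation by adding arcs inside $U$. Label the new arcs $\infty$. If no new arc is needed, then $U$ is a triangle, and we relabel one of its sides $\infty$. In either case every triangle inside $U$ has a side labelled $\infty$, so we again have a labelled triangulation. At most $5+2+1=8$ finite labels have been lost.

Repeat this until all degrees are at least $6$, and let $j$ be the number of steps. Since $\Tri$ has $3j$ fewer edges than $\Del$, at most $5j$ of its labels are infinite. Now \eqref{eq:areaT} follows from Lemma \ref{lem:area} and the bounds $-2\le\phi\le\frac15$.
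\end{proof}

\subsection{Equilateral surfaces}\label{sec:equilateral}
Let $Y$ be a surface glued from $2N'$ equilateral triangles of side $1$, with all degrees at least $6$. Its cone angles are at least $2\pi$, and $\sum_xd_x=6N'$. Let $\SCon$ be the set of its oriented saddle connections, that is, straight segments joining vertices with no vertex in their interior. For $s\in\SCon$ we write $i(s)$ and $t(s)$ for the initial and terminal vertices, $\bar s$ for the reverse and $|s|$ for the length. Either $s$ is an edge and $|s|=1$, or $|s|\ge\sqrt3$ and we call $s$ \emph{long}.

\begin{definition}
Suppose that $t(s)=i(s')$. Write $s\rightsquigarrow s'$ if the initial directions of $\bar s$ and $s'$ are at distance at least $\pi$ in the circle of directions at this vertex, and $s\frown s'$ otherwise. A path $(s_1,\dots,s_m)$ is \emph{geodesic} if $s_l\rightsquigarrow s_{l+1}$ for all $l<m$, and \emph{folded} if $s_l\frown s_{l+1}$ for all $l<m$. Paths with $m\le1$ are both geodesic and folded.
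\end{definition}

Geodesic paths are exactly the local geodesics between vertices. Distinct geodesic paths therefore lie in distinct homotopy classes.

Let $\Lpr$ be the set of primitive vectors of $\Lat$, and let $\nu_L$ be the number of them of length $L$. Note that
\begin{equation}\label{eq:primitive}
\sum_{v\in\Lpr}\frac{e^{-r|v|}}{1-e^{-r|v|}}=E(r).
\end{equation}

\begin{lemma}\label{lem:window}
Let $F\ge0$ be a function with $\sum_{v\in\Lpr}F(|v|)<\infty$. For every vertex $x$ and every $s\in\SCon$,
\[
\sum_{s':\,i(s')=x}F(|s'|)=\frac{d_x}{6}\sum_{v\in\Lpr}F(|v|)
\quad\text{and}\quad
\sum_{s':\,s\frown s'}F(|s'|)=\sum_{v\in\Lpr}F(|v|)-F(|s|).
\]
\end{lemma}

\begin{proof}
A straight ray from a vertex develops into the plane so that the triangles it crosses become triangles of the tiling with vertex set $\Lat$. The ray reaches a vertex exactly when its development reaches a lattice point. So the saddle connections leaving a half-open corner correspond to the primitive vectors in a half-open sector of angle $\pi/3$. This gives the first identity. The directions of the $s'$ with $s\frown s'$ range over an open arc of length $2\pi$. This arc develops bijectively onto all planar directions except the one that continues $s$, and the primitive vector in that direction has length $|s|$.
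\end{proof}

For translation surfaces the next lemma is contained in \cite[Lemma 3.2]{ColPmin}.

\begin{lemma}\label{lem:regular}
If $k>0$ and every vertex of $Y$ has degree $6(k+1)$, then $h(Y)=h_k$.
\end{lemma}

\begin{proof}
Put $w(s)=e^{-h_k|s|}$ and $z(s)=(1-w(s))^{-1}$. By Lemma \ref{lem:window} and \eqref{eq:primitive},
\[
\sum_{s':\,s\rightsquigarrow s'}w(s')z(s')=\frac{k+1}{k}-\frac1k+w(s)z(s)=z(s).
\]
Hence the sum of $w(s_1)\cdots w(s_m)z(s_m)$ over geodesic paths with $m$ terms is a positive number independent of $m$. The function $z$ is bounded above and below, and such a path has length at least $m$. So the series in \eqref{eq:entropy} diverges at $r=h_k$ and converges for $r>h_k$.
\end{proof}

We now describe how long saddle connections respond to a change in the edge lengths. Suppose that a real number $\xi_e$ is given for each unoriented edge $e$. At a point of a long saddle connection $s$ inside a triangle, let $e_1,e_2,e_3$ be the sides of that triangle and let $\theta_1,\theta_2,\theta_3$ be the angles they make with $s$. Put $c_l=\frac13(1+2\cos2\theta_l)$, so that $\sum_lc_l=\sum_lc_l^2=1$, and define
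\begin{equation}\label{eq:Z}
Z(s)=\int_s\big(c_1\xi_{e_1}+c_2\xi_{e_2}+c_3\xi_{e_3}\big),
\end{equation}
where the integral is with respect to arc length. Note that $Z(\bar s)=Z(s)$.

\begin{lemma}\label{lem:average}
Let $L>1$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that each triangle crossed by a long saddle connection $s$ is mapped affinely to a Euclidean triangle whose side lengths $\ell_e$ satisfy $\xi_e=(\ell_e^2-1)/2$. Then the image of $s$ has length at most $|s|+Z(s)$.
\item We have
\[
\sum_{|s|=L}Z(s)=\frac{L\nu_L}{3}\sum_e\xi_e\qquad\text{and}\qquad\sum_{|s|=L}Z(s)^2\le L^2\nu_L\sum_e\xi_e^2 .
\]
\item At most $L^2\nu_L/3$ elements of $\SCon$ of length $L$ cross a given triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The square $Q$ of the factor by which an affine map stretches the direction $\theta$ is a linear combination of $1$, $\cos2\theta$ and $\sin2\theta$. Interpolating at the directions of the three sides gives $Q=\sum_lc_l\ell_{e_l}^2$. Hence $\sqrt Q\le(1+Q)/2=1+\sum_lc_l\xi_{e_l}$, and we integrate along $s$.

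(ii) The edges cut the saddle connections of length $L$ into oriented pieces. Identify a triangle of $Y$ with a triangle of the planar tiling. By developing, the pieces inside it correspond bijectively to the oriented primitive lattice segments of length $L$ that cross the planar triangle. The collection of pieces is therefore the same in every triangle, and it is invariant under rotation of the triangle by $2\pi/3$. By Lemma \ref{lem:window} there are $N'\nu_L$ elements of $\SCon$ of length $L$, so the pieces in one triangle have total length $L\nu_L/2$. By symmetry, each $c_l$ has integral $L\nu_L/6$ over these pieces. Every edge occurs twice as a side, and the first formula follows. For the second, the Cauchy--Schwarz inequality gives
\[
Z(s)^2\le L\int_s\big(\xi_{e_1}^2+\xi_{e_2}^2+\xi_{e_3}^2\big),
\]
and we sum over $s$ in the same way.

(iii) Up to rotation, a primitive vector of length $L>1$ is $p+qe^{i\pi/3}$ with $p,q\ge1$. It crosses $2m-2$ triangles, where $m=p+q\le2L/\sqrt3$. Since $(L-\sqrt3)^2\ge0$, we have $2m-2\le\frac23L^2$. So there are at most $\frac23L^2N'\nu_L$ pieces, and they are shared equally among the $2N'$ triangles.
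\end{proof}

\section{The operator of forbidden transitions}\label{sec:operator}

In this section $X$ is a flat surface with $k>1$. We write $\eta=h_k$ and scale $X$ so that
\[
h(X)=\eta .
\]
Take $\Tri$ and $j$ from Lemma \ref{lem:remove}, and let $Y$ be the surface obtained by making every triangle of $\Tri$ equilateral of side $1$. The notation of Section \ref{sec:equilateral} now refers to $Y$, with $N'=N-j$. Choose a homeomorphism $f:Y\to X$ that respects the triangulation and is affine on every edge and every triangle whose labels are finite. If $s\in\SCon$ is an edge with a finite label, or is long and crosses only triangles with three finite labels, let $\ell(s)$ be the length of $f(s)$. Otherwise put $\ell(s)=\infty$.

\begin{definition}
Let $1\le C<k$. A function $\eps:\SCon\to\R$ is \emph{$C$-admissible} if, for all $s\in\SCon$,
\[
\eps(\bar s)=\eps(s)\qquad\text{and}\qquad 0\le1+\eps(s)\le\min\left\{C,\ e^{-\eta(\ell(s)-|s|)}\right\}.
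\]
\end{definition}

Fix such a function and set
\[
w_0(s)=e^{-\eta|s|},\qquad w(s)=w_0(s)(1+\eps(s))\le e^{-\eta\ell(s)}.
\]
The weight $w(p)$ of a path $p$ is the product of the weights of its terms.

Let $H$ be the real Hilbert space of functions on $\SCon$ with inner product $\langle u,v\rangle=\sum_sw_0(s)u(s)v(s)$. It contains all bounded functions, including the constant function $\one$. Define operators on $H$ by
\[
(Mu)(s)=\sum_{s':\,s\frown s'}w_0(s')u(s')\qquad\text{and}\qquad(Du)(s)=(1+\eps(s))u(s).
\]
Since $s\frown s'$ if and only if $\bar s'\frown\bar s$, the adjoint $M^*$ is the conjugate of $M$ by reversal. Lemma \ref{lem:window} shows that $M\one$ and $M^*\one$ are bounded by $E(\eta)=1/k$. By the Schur test,
\begin{equation}\label{eq:norm}
\|M\|\le\frac1k\qquad\text{and hence}\qquad\|MD\|\le\frac Ck<1 .
\end{equation}
The total weight of the folded paths with $m$ terms is $\langle\one,D(MD)^{m-1}\one\rangle$, which decays exponentially in $m$. We may therefore define a matrix $G$, indexed by the $n-j$ vertices of $Y$, by the absolutely convergent series
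\[
G(x,y)=\sum_{m\ge1}(-1)^{m-1}\sum_{\substack{p=(s_1,\dots,s_m)\text{ folded}\\ i(s_1)=x,\ t(s_m)=y}}w(p).
\]
Reversal preserves folded paths and their weights, so $G$ is symmetric.

\begin{proposition}\label{prop:positive}
The matrix $I-G$ is positive semidefinite.
\end{proposition}

\begin{proof}
For $\tau>0$ put $w_\tau(s)=w(s)e^{-\tau\ell(s)}$, and define $G_\tau$ in the same way as $G$, using $w_\tau$. The matrices $G_\tau$ are symmetric. By dominated convergence they depend continuously on $\tau$, tend to $G$ as $\tau\to0$, and tend to $0$ as $\tau\to\infty$.

Let $P_\tau(x,y)$ be the sum of $w_\tau(p)$ over the geodesic paths $p$ in $Y$ from $x$ to $y$, including the empty path when $x=y$. The images $f(p)$ lie in distinct homotopy classes $c$ in $X$, and $w_\tau(p)\le e^{-(\eta+\tau)\ell_X(c)}$. Since $\eta+\tau>h(X)$, the sum is finite.

We claim that
\begin{equation}\label{eq:reciprocity}
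P_\tau(I-G_\tau)=I .
\end{equation}
Expand the left side, using absolute convergence. A path $p=(s_1,\dots,s_m)$ appears with coefficient $w_\tau(p)\sum_l(-1)^{m-l}$, where $l\in\{0,\dots,m\}$ runs over the indices for which $(s_1,\dots,s_l)$ is geodesic and $(s_{l+1},\dots,s_m)$ is folded. Suppose that $m\ge1$ and that such an index exists. Then, for a unique $q\in\{0,\dots,m-1\}$, the first $q$ transitions of $p$ are of type $\rightsquigarrow$ and the others are of type $\frown$. The possible indices are $l=q$ and $l=q+1$, and their contributions cancel. Only the empty paths remain, which proves \eqref{eq:reciprocity}.

So $I-G_\tau$ is a continuous family of invertible symmetric matrices that tends to $I$ as $\tau\to\infty$. It is therefore positive definite for every $\tau>0$. Now let $\tau\to0$.
\end{proof}

The next result is the form in which we use this positivity. Put
\[
b_L=\frac{e^{-\eta L}}{(1-e^{-\eta L})^2}.
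\]

\begin{proposition}\label{prop:key}
If $\eps$ is $C$-admissible and $\kappa=1/(k-C)$, then
\[
\sum_{s\in\SCon}b_{|s|}\left(\eps(s)-\kappa\,\eps(s)^2\right)\le-j .
\]
\end{proposition}

\begin{proof}
Let $\Phi=\langle\one,D(I+MD)^{-1}\one\rangle$. This is the sum of the entries of $G$, so Proposition \ref{prop:positive}, applied to the constant vector, gives
\begin{equation}\label{eq:Phi}
\Phi\le n-j .
\end{equation}
We compare $\Phi$ with $\Phi_0=\langle\one,(I+M)^{-1}\one\rangle$. Define
\[
a(s)=\frac{k}{k+1}\cdot\frac1{1-w_0(s)} .
\]
By Lemma \ref{lem:window} and \eqref{eq:primitive},
\[
a+Ma=\frac k{k+1}\left(\frac1{1-w_0}+\frac1k-\frac{w_0}{1-w_0}\right)=\one .
\]
As $a$ is invariant under reversal, $a=(I+M)^{-1}\one=(I+M^*)^{-1}\one$. The same lemma gives
\begin{equation}\label{eq:rowsum}
\sum_{s:\,i(s)=x}w_0(s)a(s)=\frac{d_x}{6(k+1)},
\end{equation}
and summing over $x$ yields
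\begin{equation}\label{eq:Phi0}
\Phi_0=\frac{N-j}{k+1}=n-\frac j{k+1}.
\end{equation}

We have the operator identity
\[
D(I+MD)^{-1}-(I+M)^{-1}=(I+M)^{-1}(D-I)(I+MD)^{-1}.
\]
Also $(I+MD)a=\one+M(\eps a)$, so that $(I+MD)^{-1}\one=a-(I+MD)^{-1}M(\eps a)$. Together these give
\[
\Phi-\Phi_0=\langle a,\eps a\rangle-\left\langle\eps a,(I+MD)^{-1}M(\eps a)\right\rangle .
\]
By \eqref{eq:norm}, $\|(I+MD)^{-1}M\|\le\kappa$. Using \eqref{eq:Phi} and \eqref{eq:Phi0}, we obtain
\[
\sum_{s\in\SCon}w_0(s)a(s)^2\left(\eps(s)-\kappa\,\eps(s)^2\right)\le\Phi-\Phi_0\le-\frac{k}{k+1}\,j .
\]
The result follows because $w_0(s)a(s)^2=\big(\frac k{k+1}\big)^2b_{|s|}$.
\end{proof}

\section{Deducing the entropy inequality}\label{sec:proof}

We keep the notation and normalisation of Section \ref{sec:operator}. The influence of the long saddle connections is measured by
\[
\sigma_p=\frac16\sum_{L>1}L^p\nu_L\frac{b_L}{b_1},\qquad p=1,2 .
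\]
There are $6m$ vectors of $\Lat$ at graph distance $m$ from the origin, and their lengths lie in $[\sqrt3m/2,m]$. For $m=2$ exactly six are primitive, and these have length $\sqrt3$. Since $b_L/b_1\le e^{-\eta(L-1)}$,
\begin{equation}\label{eq:sigma}
\sigma_p\le3^{p/2}e^{-\eta(\sqrt3-1)}+\sum_{m\ge3}m^{p+1}e^{-\eta(\sqrt3m/2-1)} .
\end{equation}
In the same way,
\begin{equation}\label{eq:keta}
6e^{-\eta}\le\frac1k\le6e^{-\eta}\Big(1+\sum_{m\ge2}me^{-\eta(\sqrt3m/2-1)}\Big).
\end{equation}

\subsection{Choosing the weights}
Suppose that $k\ge4000$. Then \eqref{eq:keta} gives $\eta\ge\log24000>10$, and in turn $k\ge e^\eta/7$. For $p=2$, the two terms in \eqref{eq:sigma} are less than $0.00199$ and $0.00001$. We take $C=1+\eta+\eta^2/2$, so that $C\le e^\eta/14\le k/2$. To summarise,
\begin{equation}\label{eq:constants}
\eta>10,\qquad\sigma_1\le\sigma_2<0.002,\qquad\kappa\le\frac2k\le\min\left\{0.0005,\ 14e^{-\eta}\right\}.
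\end{equation}

For $\ell\in(0,\infty]$ write $u=\eta(\ell-1)$. Call $\ell$, or an edge with this label, \emph{good} if $|u|\le1$ and \emph{bad} otherwise. Define
\[
\eps_1(\ell)=\begin{cases}e^{-u}-1&\text{if }u\ge0,\\-u+u^2/2&\text{if }u<0,\end{cases}
\qquad
\xi(\ell)=\begin{cases}(\ell^2-1)/2&\text{if $\ell$ is good},\\0&\text{if $\ell$ is bad},\end{cases}
\]
and
\[
W(\ell)=\eps_1(\ell)-\kappa\,\eps_1(\ell)^2-\sigma_1\eta\,\xi(\ell)-9\sigma_2\eta^2\xi(\ell)^2-6\sigma_2\one_{\{\ell\text{ bad}\}} .
\]

\begin{lemma}\label{lem:edges}
We have $\sum_{e\in\Tri}W(\ell_e)\le-je^\eta/4$.
\end{lemma}

\begin{proof}
On both orientations of an edge $e$, put $\eps=\eps_1(\ell_e)$. For long $s$, define $Z(s)$ by \eqref{eq:Z} with $\xi_e=\xi(\ell_e)$, and put $y(s)=-\eta Z(s)$. Call $s$ \emph{spoiled} if it crosses a triangle with a bad side. Set
\[
\eps(s)=\begin{cases}y(s)&\text{if $s$ is not spoiled and }|y(s)|\le1,\\-1&\text{otherwise.}\end{cases}
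\]
This function is $C$-admissible. Indeed, on an edge we have $0\le1+\eps\le e^{-u}$, and $1+\eps\le C$ because $u>-\eta$. If $s$ is long and not spoiled, then Lemma \ref{lem:average}(i) gives
\[
1+y(s)\le e^{y(s)}\le e^{-\eta(\ell(s)-|s|)} .
\]

For every long $s$,
\[
\eps(s)-\kappa\,\eps(s)^2\ge y(s)-3y(s)^2-3\cdot\one_{\{s\text{ spoiled}\}} .
\]
This is clear in the first case of the definition. In the second, the left side is $-1-\kappa$ and the right side is at most $-2$. A bad edge is a side of at most two triangles, so Lemma \ref{lem:average}(ii) and (iii) give, for $L>1$,
\[
\sum_{|s|=L}\left(\eps(s)-\kappa\,\eps(s)^2\right)\ge-\sum_{e\in\Tri}\left(\frac{L\nu_L}3\eta\,\xi_e+3L^2\nu_L\eta^2\xi_e^2+2L^2\nu_L\one_{\{e\text{ bad}\}}\right).
\]
Substitute this into Proposition \ref{prop:key} and divide by $2b_1$, recalling that each edge has two orientations. We obtain $\sum_eW(\ell_e)\le-j/(2b_1)$, and $b_1\le2e^{-\eta}$.
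\end{proof}

It remains to compare $W$ with the function $\phi$ that controls the area.

\begin{lemma}\label{lem:onevariable}
For every $\ell\in(0,\infty]$,
\[
\Psi(\ell):=W(\ell)+(1+\sigma_1)\,\eta\,\phi(\ell)\ge\frac1{40}\min\{1,u^2\} .
\]
\end{lemma}

\begin{proof}
Put $x=\ell-1=u/\eta$ and $\chi=\eps_1+\eta\phi$, so that
\[
\Psi=\chi-\kappa\eps_1^2+\sigma_1\eta(\phi-\xi)-9\sigma_2\eta^2\xi^2-6\sigma_2\one_{\{\ell\text{ bad}\}} .
\]
We use \eqref{eq:constants} throughout. By \eqref{eq:philower}, $\eta\phi\ge u-u^2/5$ whenever $u\le1$.

\medskip
\textit{Case 1: $|u|\le1$.} Here $\eps_1\ge-u+u^2/3$, so $\chi\ge\frac2{15}u^2$. Since $|\eps_1|\le\frac32|u|$, we have $\kappa\eps_1^2\le0.002u^2$. Since $\xi=x+x^2/2$ and $|x|\le\frac1{10}$, we also have
\[
\sigma_1\eta(\phi-\xi)\ge-\tfrac52\sigma_1\eta x^2\ge-0.001u^2
\quad\text{and}\quad
9\sigma_2\eta^2\xi^2\le0.018\,(1.05u)^2\le0.02u^2 .
\]
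Hence $\Psi\ge0.1u^2$.

\medskip
\textit{Case 2: $-\eta<u<-1$.} Here $\xi=0$ and $\chi\ge0.3u^2$. Moreover
\[
\kappa\eps_1^2\le14e^{-\eta}(1+\eta/2)^2u^2\le0.03u^2 .
\]
By \eqref{eq:philower}, $\phi\ge3x$, and so $\sigma_1\eta\phi\ge-0.006u^2$. Finally $6\sigma_2\le0.012u^2$. Hence $\Psi\ge0.25u^2\ge0.25$.

\medskip
\textit{Case 3: $1<u\le\infty$.} Here $\xi=0$, $\phi>0$ and $|\eps_1|\le1$, so $\Psi\ge\chi-0.0125$. On $(1,2/\sqrt3)$, the derivative $\chi'(\ell)$ has the sign of
\[
\eta(\ell-1)+\tfrac12\log(4-3\ell^2).
\]
This function is concave, vanishes at $\ell=1$ and has positive derivative there. For $\ell\ge2/\sqrt3$ we have $\chi'<0$. So $\chi$ first increases and then decreases on $[1,\infty]$, and its minimum on $[1+1/\eta,\infty]$ is attained at an endpoint. Case 1 gives $\chi(1+1/\eta)\ge\frac2{15}$, while
\begin{equation}\label{eq:threshold}
\chi(\infty)=\eta\,\phi(\infty)-1>0.045 .
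\end{equation}
Hence $\Psi\ge0.0325>\frac1{40}$.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Scale $X$ so that $h(X)=\eta$, and put
\[
\Delta=\sum_{e\in\Del}\min\left\{1,\eta^2(\ell_e-1)^2\right\}.
\]
Lemmas \ref{lem:remove}, \ref{lem:edges} and \ref{lem:onevariable} give
\[
\frac{\Delta-8j}{40}\le\sum_{e\in\Tri}\Psi(\ell_e)\le(1+\sigma_1)\,\eta\left(\sqrt3\,(\Area(X)-A_0)+17j\right)-\frac{je^\eta}4 .
\]
Since $17(1+\sigma_1)\le18$ and $e^\eta/4\ge18\eta+2$, it follows that
\begin{equation}\label{eq:final}
\frac\Delta{40}+j\le\sqrt3\,(1+\sigma_1)\,\eta\,(\Area(X)-A_0).
\end{equation}
Thus $\Area(X)\ge A_0$, which is \eqref{eq:main}. As $\sqrt3(1+\sigma_1)\le2$, we also obtain \eqref{eq:stability}.

Suppose that equality holds in \eqref{eq:main}. By \eqref{eq:final}, $j=0$ and every Delaunay edge has length $1$. So $f:Y\to X$ is an isometry and $\eps=0$ is admissible. For this choice of $\eps$, the sum of row $x$ of $G$ is $d_x/(6(k+1))$ by \eqref{eq:rowsum}, and the sum of all its entries is $n$. The quadratic form of $I-G$ therefore vanishes at the constant vector. By Proposition \ref{prop:positive}, this vector lies in the kernel of $I-G$. Hence $d_x=6(k+1)$ for every $x$, and $X$ is regular equilateral.

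Conversely, a regular equilateral surface of side $1$ has area $A_0$, and it has entropy $h_k$ by Lemma \ref{lem:regular}.
\end{proof}

\begin{remark}
The size of the threshold is dictated by \eqref{eq:threshold}. An argument that uses only Lemma \ref{lem:area} to control the area in this way needs $\eta\,\phi(\infty)\ge1$, and so needs $k$ to be at least about $2400$. Near an equilateral surface there are no very long edges, and this obstruction disappears.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:local}]
In this proof implied constants depend only on $k$, and $o(1)$ refers to $\delta\to0$. Since $k\ge12$, \eqref{eq:keta} gives $\eta\ge\log72>4.27$, and then \eqref{eq:sigma} gives $\sigma_1<0.09$.

For small $\delta$ all triangles are acute, so the given triangulation is Delaunay and we may take $j=0$. Scale $X$ so that $h(X)=\eta$. If $\lambda$ is the least edge length, then $f:Y\to X$ multiplies all lengths by factors $\lambda(1+O(\delta))$. Since $h(Y)=\eta$ by Lemma \ref{lem:regular}, we have $\lambda=1+O(\delta)$. Hence $x_e:=\ell_e-1=O(\delta)$ for every edge $e$.

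Let $\xi_e=x_e+x_e^2/2$. Put $y(s)=-\eta x_e$ if $s$ is an orientation of the edge $e$, and $y(s)=-\eta Z(s)$ if $s$ is long. Because $\frac12-\frac1{11}>0.4$, we can fix $\theta>0$ so small that, with $C=e^\theta$ and $\kappa=1/(k-C)$,
\[
(e^y-1)-\kappa(e^y-1)^2\ge y+0.4y^2\qquad\text{for }|y|\le\theta .
\]
Set $\eps(s)=e^{y(s)}-1$ if $|y(s)|\le\theta$, and $\eps(s)=-1$ otherwise. By Lemma \ref{lem:average}(i) this function is $C$-admissible.

If $|y(s)|>\theta$, then $\eps(s)-\kappa\eps(s)^2\ge y(s)-O(y(s)^2)$. As $y(s)=O(\delta|s|)$, this case occurs only when $|s|\ge c/\delta$, for some $c=c(k)>0$. By Lemma \ref{lem:average}(ii) and the convergence of $\sigma_2$,
\[
\sum_{|s|\ge c/\delta}b_{|s|}\,y(s)^2=o(1)\sum_ex_e^2 .
\]
We now apply Proposition \ref{prop:key}, discard the non-negative quadratic terms coming from the other long saddle connections, and divide by $2b_1$. Using Lemma \ref{lem:average}(ii) for the linear terms, we find
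\[
\sum_e\left(-\eta x_e+0.4\eta^2x_e^2-\sigma_1\eta\,\xi_e\right)\le o(1)\sum_ex_e^2 .
\]
Since $\phi(1+x)=x-\frac32x^2+O(|x|^3)$, this inequality and Lemma \ref{lem:area} give
\[
\sqrt3\,(1+\sigma_1)(\Area(X)-A_0)\ge\Big(0.4\eta-\frac32-2\sigma_1-o(1)\Big)\sum_ex_e^2 .
\]
We have $0.4\eta-\frac32-2\sigma_1>0.02$. For small $\delta$ it follows that $\Area(X)\ge A_0$, with equality only if every $x_e$ vanishes.

For the last statement, the triangulation of an equilateral surface in $\mathcal H^1[k,n]$ persists on nearby surfaces, and its edge lengths vary continuously. A nearby unit area surface on which these lengths all agree is a rotation of the original one.
\end{proof}

\appendix

\section{Covers of tori}

Colognese--Pollicott suggested in \cite{ColPmin} that their conjecture may be related to the universal optimality of the triangular lattice. Here we make the relation precise for covers of tori, extending their argument from one branch point to any number. We use the following statement. The inequality is proved in the preprint \cite{OAI} and the case of equality in the preprint \cite{FP}.

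\begin{theorem}[\cite{OAI,FP}]\label{thm:universal}
Let $\mathcal C\subset\C$ be a finite union of translates of a lattice, with the same density as $\Lat$. Let $V(t)$ be a non-zero completely monotone function of $t^2$ whose sum over the non-zero vectors of $\Lat$ is finite. Then the average of $\sum_{z'\in\mathcal C\setminus\{z\}}V(|z-z'|)$ over the points $z$ in one period of $\mathcal C$ is at least $\sum_{v\in\Lat\setminus\{0\}}V(|v|)$. Equality holds only if $\mathcal C$ is congruent to $\Lat$.
\end{theorem}

\begin{proposition}\label{prop:covers}
Let $k\ge1$. Suppose that $X\in\mathcal H^1[k,n]$ is a translation cover of a torus $\C/\Gamma$, and that its set of zeros is the full preimage of a finite set $B$. Then \eqref{eq:main} holds, with equality if and only if $X$ is equilateral.
\end{proposition}

\begin{proof}
Scale $X$ to have area $A_0$. The cover has degree $n(k+1)/\#B$, so the preimage $\mathcal C\subset\C$ of $B$ has density $n(k+1)/A_0=2/\sqrt3$, which is the density of $\Lat$. For $b,b'\in B$, choose $z\in\mathcal C$ above $b$ and put
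\[
K_r(b,b')=\sum_{z'\ne z\text{ above }b'}e^{-r|z-z'|}.
\]
This is a symmetric matrix with positive entries, and it is continuous in $r>0$.

A geodesic between zeros of $X$, starting at a zero $x$ above $b$, develops to a broken line whose segments join points of $\mathcal C$ and contain no other points of $\mathcal C$. Conversely, consider the geodesic lifts from $x$ of such a broken line. The first segment has $k+1$ lifts. Each later segment has $k+1$ permitted lifts if it continues straight on, and $k$ otherwise. We split the factor $k+1$ at a straight vertex by either keeping the vertex, with weight $k$, or erasing it, with weight $1$. This shows that the sum of $e^{-r\ell_X(p)}$ over the non-trivial geodesics $p$ from $x$ to a zero is
\[
\frac{k+1}k\sum_{m\ge1}\big((kK_r)^m\one\big)(b).
\]
By the Perron--Frobenius theorem, this diverges exactly when the spectral radius $\rho(K_r)$ is at least $1/k$.

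By symmetry, $\rho(K_r)$ is at least the average row sum of $K_r$. The function $e^{-rt}$ is completely monotone in $t^2$, so Theorem \ref{thm:universal} gives $\rho(K_{h_k})\ge E(h_k)=1/k$. Hence $h(X)\ge h_k$. If $\mathcal C$ is not congruent to $\Lat$, then $\rho(K_{h_k})>1/k$, and $h(X)>h_k$ by continuity. If $\mathcal C$ is congruent to $\Lat$, then $X$ is equilateral. Equilateral surfaces give equality by Lemma \ref{lem:regular}.
\end{proof}

\end{document}
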